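\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=3truecm,right=2.5truecm,top=2.5truecm,bottom=2.5truecm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\dimH}{\dim_{\mathcal H}}

\begin{document}
\title[Sums of Dirichlet defects]{Limit theorems for sums of Dirichlet defects in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product of two consecutive partial quotients measures how close a real number comes to equality in Dirichlet's theorem. We study the corresponding sum $S_T(A)$, and the largest contribution $M_T(A)$ to it, for an $m\times n$ matrix $A$ with arbitrary weights. Put $d=m+n$ and $\lambda=d(d-1)/2$. With an explicit constant $c_d>0$, we show the following.
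\begin{itemize}
\item $S_T/(T\log^{\lambda+1}T)\to c_d$ in Lebesgue measure.
\item $(S_T-M_T)/(T\log^{\lambda+1}T)\to c_d$ almost everywhere.
\item On the scale $T\log^\lambda T$, the maximum $M_T$ obeys a Fr\'echet law and the centred sum obeys a stable law of index one.
\item For equal weights, the set where $S_T/T\to\alpha$ has Hausdorff codimension $\exp\big(-(1+o(1))(\alpha/c_d)^{1/(\lambda+1)}\big)$ as $\alpha\to\infty$.
\end{itemize}
The case $m=n=1$ of the first two statements gives the laws of large numbers of Hu, Hussain and Yu.
\end{abstract}
\maketitle

\section{Introduction}

Write an irrational $x\in(0,1)$ as $x=[a_1,a_2,\ldots]$, with convergents $p_k/q_k$. The partial quotients have infinite mean, and their sums obey limit theorems of a special kind. Khinchin \cite{Kh} showed that $(a_1+\cdots+a_N)/(N\log N)\to1/\log2$ in measure. Diamond and Vaaler \cite{DV} obtained convergence almost everywhere after deleting the largest term. The stable limit law of the sum is due to L\'evy \cite{Le}, and the law of the largest term to Galambos \cite{Ga}.

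Kleinbock and Wadleigh \cite{KW} found that improvements to Dirichlet's theorem are controlled by the products $a_ka_{k+1}$. This led to the following result.

\begin{thm}[Hu--Hussain--Yu, 2021 \cite{HHY}]\label{HHY}
The quotient $\sum_{k\le N}a_ka_{k+1}/(N\log^2N)$ tends to $1/(2\log2)$ in measure. If the largest term is deleted from the sum, the convergence holds almost everywhere.
\end{thm}

The same paper finds the Hausdorff dimension of the sets on which the sum grows at various superlinear rates, and raises the problem of linear growth.

Dirichlet's theorem holds for systems of linear forms, but continued fractions are then no longer available. The analogue of the zero--one law of \cite{KW} was obtained under a technical condition by Kleinbock, Str\"ombergsson and Yu \cite{KSY}, and the condition was removed recently by Str\"ombergsson and Yu \cite{SY}. That law says how close a typical matrix comes to equality infinitely often. Our subject is the total size and the distribution of these close approaches, for which we know of no limit theorem when $m+n\ge3$.

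Fix $m,n\ge1$ and put
\[
d=m+n,\qquad \kappa=\frac{d^2+d-4}2,\qquad \lambda=\frac{d(d-1)}2 .
\]
Fix weights $w_1,\ldots,w_m>0$ with sum $1$, and $w_{m+1},\ldots,w_d<0$ with sum $-1$. For $v\in\R^d=\R^m\times\R^n$ let $|v|=\max_i|v_i|^{1/|w_i|}$, and use the same notation on the two factors. For an $m\times n$ matrix $A$ set
\[
\delta_A(t)=\min_{(p,q)\in\Z^d\setminus\{0\}}\max\{e^t|Aq-p|,\ e^{-t}|q|\}.
\]
Dirichlet's theorem is the inequality $\delta_A(t)\le1$, and we call $1-\delta_A(t)^2$ the \emph{Dirichlet defect}. Put $H_A(t)=(1-\delta_A(t)^2)^{-\kappa}$ and
\[
S_T(A)=\text{the total increase of $H_A$ on }[1,T],\qquad M_T(A)=\max_{1\le t\le T}H_A(t).
\]
Both are $\infty$ if the defect vanishes somewhere in $[1,T]$.

To see $S_T$ as a sum, let $X_1<X_2<\cdots$ and $Y_1>Y_2>\cdots$ be the values of $|q|$ and $|Aq-p|$ at the best approximations of $A$. The local maxima of $\delta_A^2$ are the numbers $X_{k+1}Y_k$, and its local minima are the $X_kY_k$. Apart from its two end terms, $S_T$ is therefore a partial sum of
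\begin{equation}\label{series}
\sum_k\Big((1-X_{k+1}Y_k)^{-\kappa}-(1-X_kY_k)^{-\kappa}\Big).
\end{equation}
When $m=n=1$, the term of \eqref{series} with $X_k=q_k$ is $a_{k+1}a_{k+2}+O(a_{k+1}+a_{k+2})$.

Our constant is
\begin{equation}\label{cd}
c_d=\frac{\Omega_d}{(\lambda+1)\,\kappa^\lambda\,\kappa!\,\zeta(2)\cdots\zeta(d)},
\end{equation}
where $\Omega_d$ is a positive rational number defined in Section \ref{prelim}. It does not depend on the weights, and it depends on $m,n$ only through $d$. For example,
\[
c_2=\frac6{\pi^2},\qquad c_3=\frac7{9216\,\zeta(2)\zeta(3)}.
\]
Below, $\PP$ is Lebesgue measure on the matrices $A\in[0,1]^{mn}$. We begin with the weak law of large numbers.

\begin{thm}\label{weak}
For every $\eta>0$,
\[
\PP\left(\left|\frac{S_T}{T\log^{\lambda+1}T}-c_d\right|\ge\eta\right)\longrightarrow0\qquad\text{as }T\to\infty.
\]
\end{thm}

By the zero--one law of \cite{SY}, $\limsup M_T/(T\log^{\lambda+1}T)=\infty$ almost everywhere, so the convergence is not almost sure. In every dimension, one term is the only obstruction.

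\begin{thm}\label{strong}
For almost every $A$,
\[
\lim_{T\to\infty}\frac{S_T(A)-M_T(A)}{T\log^{\lambda+1}T}=c_d .
\]
\end{thm}

\begin{rem}
For $m=n=1$ the $N$th convergent appears at time $T\sim\pi^2N/(12\log2)$, for almost every $x$. Then $c_2T\log^2T\sim N\log^2N/(2\log2)$. The sum of the errors $O(a_{k+1}+a_{k+2})$ is $o(N\log^2N)$ almost everywhere, so we recover Theorem \ref{HHY}.
\end{rem}

Next we describe the fluctuations. Put $V_T=(\lambda+1)c_d\,T\log^\lambda T$.

\begin{thm}\label{stable}
For every $y>0$ we have $\PP(M_T\le yV_T)\to e^{-1/y}$. Moreover, there are numbers $U_T\sim c_dT\log^{\lambda+1}T$ such that $(S_T-U_T)/V_T$ converges in distribution to the stable law with characteristic function
\[
\theta\mapsto\exp\int_0^\infty\big(e^{i\theta y}-1-i\theta y\one_{y\le1}\big)\frac{dy}{y^2}.
\]
\end{thm}

Finally we turn to linear growth. For $\alpha>0$ let
\[
E(\alpha)=\Big\{A\in[0,1]^{mn}:\lim_{T\to\infty}S_T(A)/T=\alpha\Big\}.
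\]

\begin{thm}\label{linear}
Suppose that the weights are $1/m,\ldots,1/m,-1/n,\ldots,-1/n$. Then, as $\alpha\to\infty$,
\[
\dimH E(\alpha)=mn-\exp\Big(-(1+o(1))\big(\alpha/c_d\big)^{1/(\lambda+1)}\Big).
\]
\end{thm}

\begin{rem}
For the sum of the partial quotients, the linear regime was studied with transfer operators by Cesaratto and Vall\'ee \cite{CV}, who found the asymptotics of the dimension, and by Iommi and Jordan \cite{IJ}. Theorem \ref{linear} is an asymptotic answer, in every dimension, to the analogue for $S_T$ of the problem raised in \cite{HHY}. We do not determine $\dimH E(\alpha)$ for an individual $\alpha$.
\end{rem}

\begin{rem}
The scheme of truncating the sum and showing that at most one term is lost comes from \cite{DV,HHY}. The use of effective multiple equidistribution for limit theorems follows \cite{BG}. Two further ingredients are needed, both about the set $K_\e$ of lattices with defect at most $\e$. The first is an asymptotic formula for its measure, whose order of magnitude was found in \cite{KSY}. The second concerns returns. In \cite{SY} a positive proportion of $K_\e$ is selected which does not come back to itself within logarithmic time. We obtain such a property for all but a proportion $(\log1/\e)^{-1+o(1)}$.
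\end{rem}

Section \ref{prelim} contains notation and known results, and Section \ref{critical} supplies the two ingredients just described. Theorems \ref{weak} and \ref{strong} are proved in Section \ref{lln}, Theorem \ref{stable} in Section \ref{fluct}, and Theorem \ref{linear} in Section \ref{dim}.

\section{Preliminaries}\label{prelim}

Let $X$ be the space of unimodular lattices in $\R^d$, with Haar probability measure $\mu$ and the metric induced by a right-invariant metric on $\mathrm{SL}_d(\R)$. The supremum norm of a vector or matrix is written $\|\cdot\|$. For a function on $X$, $\|\varphi\|$ is the sum of its supremum and its Lipschitz constant. Implied constants may depend on the weights and on parameters that have been fixed. Put
\[
g_t=\operatorname{diag}(e^{w_1t},\ldots,e^{w_dt}),\qquad u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad\Lambda_A=u_A\Z^d .
\]
On $X$ define $\delta(\Lambda)=\min_{0\ne v\in\Lambda}|v|$ and
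\[
\xi=1-\delta^2,\qquad H=\xi^{-\kappa},\qquad F=\kappa\delta^2\xi^{-\kappa-1},\qquad K_\e=\{\xi\le\e\}.
\]
Then $\delta_A(t)=\delta(g_t\Lambda_A)$. The function $\delta$ is Lipschitz, and $K_\e$ is compact for $\e<1$. Along an orbit, $\log\delta$ is piecewise linear with slopes $\pm1$. Hence $|\frac d{dt}H(g_t\Lambda)|=2F(g_t\Lambda)$, and
\begin{equation}\label{integral}
S_T(A)=\int_1^TF(g_t\Lambda_A)\,dt+\tfrac12\big(H_A(T)-H_A(1)\big).
\end{equation}
For small $\e$ we also have two simple facts.
\begin{itemize}
\item[(F1)] If $\Lambda\in K_\e$ and $|t|\le\e/2$, then $g_t\Lambda\in K_{2\e}$.
\item[(F2)] In a time interval of length one, any orbit spends time $O(\e)$ in $K_\e$.
\end{itemize}
For (F2), note that if the orbit meets $K_\e$, only $O(1)$ vectors $v$ ever have $|g_tv|\le1$ in the interval. Each of them has $\sqrt{1-\e}\le|g_tv|\le1$ for time $O(\e)$.

Haj\'os's theorem \cite{Ha} states that every lattice in $K_0$ has a basis matrix which, after conjugation by a permutation matrix, is upper triangular unipotent. In particular such a lattice contains a coordinate vector. If $g_t\Lambda_A$ contains a coordinate vector for some $t>0$, then $Aq\in\Z^m$ for some integer $q\ne0$. Thus
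\begin{equation}\label{exact}
\dimH\{A:\delta_A(t)=1\text{ for some }t>0\}\le mn-1 .
\end{equation}

Given a base point $x\in X$, write $x_t=g_tu_Ax$, regarded as a random variable under $\PP$. The case $x=\Z^d$ gives the orbit of $\Lambda_A$.

\begin{lem}\label{equi}
There is $\sigma>0$ with the following property. Let $\C\subset X$ be compact, let $x\in\C$, and let $\varphi,\psi$ be Lipschitz functions supported in $\C$. For $0\le t\le t'$,
\begin{align*}
\E\,\varphi(x_t)&=\mu(\varphi)+O_\C\big(\|\varphi\|e^{-\sigma t}\big),\\
\E\,\varphi(x_t)\psi(x_{t'})&=\mu(\varphi)\mu(\psi)+O_\C\big(\|\varphi\|\,\|\psi\|e^{-\sigma\min(t,\,t'-t)}\big).
\end{align*}
\end{lem}

These estimates are due to Kleinbock--Margulis \cite{KM} and Kleinbock--Shi--Weiss \cite{KSW}. The version with explicit dependence on the test functions is \cite[Theorem 2.2]{BG}. It is stated there for smooth functions and a smooth density in $A$. Mollifying at an exponentially small scale, and decreasing $\sigma$, gives the form above.

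\subsection*{The number $\Omega_d$}
For $z=(z_{ij})_{i<j}\in(0,1)^\lambda$ put $z_{ji}=1-z_{ij}$. A \emph{long cycle} $\gamma$ is a directed cycle through at least three distinct indices, and $z(\gamma)$ is the sum of the $z_{ij}$ over its edges. Let $\Pi$ be the polytope on which $z(\gamma)>1$ for every long cycle.

Suppose that $v\in\{0,\pm1\}^d$ has at least two non-zero entries and that $v_i\ne0$. Let $j(i,v)$ be the index $j\neq i$ with $v_j\ne0$ for which $z_{ij}$ is least. It is unique for almost every $z$. A family of signs $(s_{ij})_{i\ne j}$ is \emph{admissible} for $z$ if, for every such $v$, there is an $i$ with
\[
v_iv_js_{ij}=1,\qquad j=j(i,v).
\]
Taking $v=e_i\pm e_j$ shows that an admissible family has $s_{ji}=-s_{ij}$. Define
\[
\Omega_d=\int_\Pi\#\{\text{families admissible for }z\}\,dz .
\]
The integrand is constant on each of finitely many rational polytopes, so $\Omega_d$ is rational. It is positive because near the point $z_{ij}=\frac12+\frac{j-i}{4d}$ of $\Pi$ the two smallest indices in the support of $v$ are sent to each other by $j(\cdot,v)$, so that every antisymmetric family is admissible.

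Clearly $\Omega_2=2$. For $d=3$ the polytope has volume $2/3$. The map $j(\cdot,(1,1,1))$ is a $3$-cycle on a part of volume $1/6$, where four families are admissible, and elsewhere eight are. So $\Omega_3=14/3$.

\section{Lattices with small defect}\label{critical}

Throughout the paper $\e$ is small, and
\[
L=\log(1/\e),\qquad\Delta=(\log L)^2,\qquad\rho=e^{-\Delta/2}.
\]
Let $D_\e$ be the diagonal matrix with entries $(1-\e)^{-|w_i|/2}$, so that $\det D_\e=(1-\e)^{-1}$. Then $\Lambda\in K_\e$ if and only if the cubes $v+(0,1)^d$, $v\in D_\e\Lambda$, are disjoint. In that case they leave uncovered a volume $O(\e)$ in each fundamental domain.

The first lemma is a form of the description behind the upper bound in \cite{KSY}. We give a short direct proof.

\begin{lem}\label{box}
If $\Lambda\in K_\e$, then $D_\e\Lambda=b\Z^d$ for a matrix $b$ whose $(d,d)$ cofactor lies in $[1/2,2]$ and which satisfies, for $i\ne j$,
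\begin{equation}\label{boxeq}
b_{ii}-1\ll\e,\qquad b_{ii}\ge1,\qquad|b_{ij}|<1,\qquad|b_{ij}b_{ji}|\ll\e .
\end{equation}
\end{lem}

\begin{proof}
Column operations put the off-diagonal entries of a Haj\'os basis in $[0,1)$. The compact sets $K_\e$ decrease to $K_0$. So we may take $b$ in one of finitely many small neighbourhoods of such bases, independent of $\e$. On each of them the cofactor condition holds, and there is $\theta\in(0,1/10]$ with
\[
|b_{ii}-1|\le\theta,\qquad-\theta\le b_{ij}\le1-3\theta\quad(i\ne j).
\]
Let $Q=(0,1)^d$ and let $b_i$ be the $i$th column of $b$. The uncovered volume in a fixed bounded region is $O(\e)$.

The cubes $Q$ and $Q+b_i$ overlap by at least $3\theta$ in every coordinate but the $i$th. Hence $b_{ii}\ge1$. The slab between their facing sides is too thin for another cube to enter, and its volume is $\gg b_{ii}-1$. So $b_{ii}-1\ll\e$.

Now put $s=b_{ij}$ and $t=b_{ji}$. We may assume that $|s|$ and $|t|$ exceed $2\max(b_{ii}-1,b_{jj}-1)$. In each coordinate other than $i,j$, the cubes $Q$, $Q+b_i$, $Q+b_j$ have a common overlap of at least $2\theta$. Thus a set of measure $\gg1$ of planes parallel to $e_i,e_j$ meets all three. In such a plane the packing induces disjoint unit squares, among them
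\[
Q_0=(0,1)^2,\qquad Q_1=Q_0+(b_{ii},t),\qquad Q_2=Q_0+(s,b_{jj}).
\]
It suffices to find an uncovered area $\gg|st|$ near these squares. The case $s,t>0$ is impossible, since $Q_1$ would meet $Q_2$. If $s>0>t$, the rectangle $(b_{ii},1+s)\times(1+t,b_{jj})$ lies between $Q_1$ and $Q_2$ and has height less than $1$. It is therefore uncovered, and its area is at least $|st|/2$. The case $t>0>s$ is symmetric.

If $s,t<0$, consider the rectangles
\[
(1+s,1)\times(b_{jj},\tfrac32)\qquad\text{and}\qquad(b_{ii},\tfrac32)\times(1+t,1).
\]
A square of the packing that meets the first avoids $Q_0$ and $Q_2$, so its lower left corner lies in $[1+s,1)\times[1,\frac32)$. A square that meets the second has its corner in $[1,\frac32)\times[1+t,1)$. Two such squares would be distinct and would both contain $(1.6,1.6)$. So one rectangle is uncovered, and its area is $\gg\min(|s|,|t|)\ge|st|$.
\end{proof}

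For $P\ge1$ let $\G_P=\G_P(\e)$ be the set of lattices $h\Z^d\in X$ such that, for distinct $i,j,k$,
\begin{equation}\label{G}
|h_{ii}-1|\le P\e,\quad|h_{ij}|\le P\rho,\quad|h_{ij}h_{ji}|\le P\e,\quad|h_{ij}h_{jk}h_{ki}|\le P\e,
\end{equation}
and $\|hv\|\ge1+\e/(P\rho)$ for all $v\in\Z^d\setminus\{0,\pm e_1,\ldots,\pm e_d\}$. For fixed $P$ and small $\e$, the $O(\e^2)$-neighbourhood of $\G_P$ lies in $\G_{2P}$.

\begin{prop}\label{measure}
As $\e\to0$,
\begin{equation}\label{asym}
\mu(K_\e)\sim\frac{\Omega_d}{(\kappa+1)!\,\zeta(2)\cdots\zeta(d)}\,\e^{\kappa+1}L^\lambda .
\end{equation}
Moreover, there is $P_0$ such that $\mu(K_{3\e}\setminus\G_{P_0})\ll\e^{\kappa+1}L^{\lambda-1}\Delta$.
\end{prop}

\begin{proof}
Use the entries of $b$ other than $b_{dd}$ as coordinates on $\{\det b=(1-\e)^{-1}\}$. By Siegel's volume formula, the density of $\mu$ in these coordinates is $1+O(\e)$ divided by $\zeta(2)\cdots\zeta(d)$ times the $(d,d)$ cofactor. For $i<j$ write
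\[
p_{ij}=|b_{ij}b_{ji}|,\qquad|b_{ij}|=\e^{z_{ij}},\qquad z_{ji}=1-z_{ij}.
\]
For each choice of signs, $db_{ij}\,db_{ji}=L\,dp_{ij}\,dz_{ij}$, and \eqref{boxeq} gives $0\le z_{ij}\le L^{-1}\log(1/p_{ij})$. Since $d-1+\lambda=\kappa+1$, the region \eqref{boxeq} has measure $O(\e^{\kappa+1}L^\lambda)$.

Call $b$ \emph{generic} if all $p_{ij}\ge\e/L$, if $z\in(0,1)^\lambda$, and if each of
\[
z_{ij},\qquad z_{ij}-z_{ik},\qquad z(\gamma)-1,\qquad z(\gamma)-z(\gamma')
\]
has absolute value at least $\Delta/L$. Here $i,j,k$ are distinct and $\gamma\ne\gamma'$ are long cycles. All these affine functions of $z$ are non-constant, and $\int_0^{\e/L}\log(1/p)\,dp\ll\e$. So the non-generic part of \eqref{boxeq} has measure $O(\e^{\kappa+1}L^{\lambda-1}\Delta)$.

Let $b$ be generic, and put $\Gamma=e^{2\Delta/3}$. For all $i\ne j$ we have $|b_{ij}|=\e^{z_{ij}}L^{O(1)}$, and therefore
\[
\e\Gamma\le|b_{ij}|\le\Gamma^{-1}.
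\]
In absolute value, two off-diagonal entries of a row differ by a factor of at least $\Gamma$. The products along different long cycles differ from each other, and from $\e$, by such a factor too. Suppose that the largest of these products exceeded $\e$. It would dominate all the other terms in the expansion of $\det b-1$, which contradicts $\det b-1\ll\e$. Hence $z\in\Pi$, every long cycle has product $o(\e)$, and
\begin{equation}\label{det}
\det b=1+\sum_i(b_{ii}-1)-\sum_{i<j}b_{ij}b_{ji}+o(\e).
\end{equation}
Conversely, suppose that the coordinates are generic, that $z\in\Pi$, and that the $p_{ij}$ and the $b_{ii}-1$ with $i<d$ are $O(\e)$. Then \eqref{det} again holds, and it determines $b_{dd}$ up to $o(\e)$.

For such $b$ we decide when $\|bv\|\ge1$ for all integer $v\ne0$. If $\|v\|\ge2$, then $\|bv\|\ge3/2$. For $v=\pm e_i$ the condition is $b_{ii}\ge1$. For the remaining $v$, the coordinates of $bv$ outside the support of $v$ are $o(1)$, and those in the support satisfy
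\[
v_i(bv)_i=1+(1+o(1))v_iv_jb_{ij},\qquad j=j(i,v).
\]
So the cubes are disjoint exactly when all $b_{ii}\ge1$ and the signs of the $b_{ij}$ are admissible for $z$. In that case $\|bv\|\ge1+\e\Gamma/2$ for $v\ne0,\pm e_i$, and so $D_\e^{-1}b\Z^d\in\G_P$ for a suitable constant $P$. This proves the second assertion with $K_\e$ in place of $K_{3\e}$. Replacing $\e$ by $3\e$ changes $\rho$ by a bounded factor, so the assertion holds as stated.

Admissible signs are antisymmetric. By \eqref{det}, the condition $b_{dd}\ge1$ then reads
\[
\sum_{i<d}(b_{ii}-1)+\sum_{i<j}p_{ij}\le(1+o(1))\e .
\]
This defines a simplex of dimension $\kappa+1$ and volume $(1+o(1))\e^{\kappa+1}/(\kappa+1)!$. Generic matrices tend to the identity, so they represent distinct lattices and their cofactors tend to $1$. Integrating over $z$ and summing over the signs gives \eqref{asym}.
\end{proof}

Partial summation in \eqref{asym}, together with \eqref{cd}, gives
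\begin{align}
\int_{H\le R}F\,d\mu&\sim c_d\log^{\lambda+1}R,\label{mean}\\
\int_{R<H\le yR}F\,d\mu&\sim(\lambda+1)c_d\log y\,\log^\lambda R\label{window}
\end{align}
as $R\to\infty$, for each fixed $y>1$.

\begin{lem}\label{return}
Fix $P,B\ge1$.
\begin{itemize}
\item[(a)] If $x\in\G_P$, then $\{|t|\le2:g_tx\in K_\e\}$ is empty or is an interval within distance $O(\e)$ of $0$. On this interval $H(g_tx)$ first increases and then decreases.
\item[(b)] $\mu\{x\in\G_P:g_tx\in\G_P\text{ for some }t\in[1,BL]\}\ll\e^{\kappa+1}$.
\item[(c)] $\int_0^{BL}\mu(K_\e\cap g_{-t}K_\e)\,dt\ll\e^{\kappa+2}L^\lambda\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $x=h\Z^d$ as in \eqref{G}. For $|t|\le2$ we have $|g_the_i|=e^{\pm t}|h_{ii}|^{1/|w_i|}$, with the sign of $w_i$. So $g_tx\in K_\e$ forces $t\ll\e$. For such $t$ all the other non-zero vectors of $g_tx$ have norm greater than $1$. Hence $\delta(g_tx)=\min(\beta e^t,\beta'e^{-t})$ for two constants $\beta,\beta'$.

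(b) Fix a small $s_0>0$ and let
\[
W=\{k\Z^d\in X:|k_{ii}-1|\le2s_0,\ |k_{ij}|\le2P\rho\text{ for }i\ne j\}.
\]
We choose $s_0$ so that $\delta\ge1/2$ on $W$, and so that $k\mapsto k\Z^d$ is injective for $\|k-I\|\le10s_0$. Let $u_{ij}(y)$ be the elementary matrix with $(i,j)$ entry $y$. If $x'$ and $u_{ij}(y)x'$ both lie in $W$ and $|y|\le s_0$, then $y\ll\rho$. So an orbit segment of $u_{ij}$ of length $\rho^{1/2}$ spends a proportion $O(\rho^{1/2})$ of its time in $W$.

If $x=h\Z^d$ is counted in (b), then $g_\tau x\in W$ for one of the $O(L)$ times $\tau\in(1+s_0\Z)\cap[1,BL]$. Some off-diagonal entry of $g_\tau hg_{-\tau}$ then has size at least $\rho^{1/2}$. Otherwise $g_\tau x$ would be close to $g_\tau\Z^d$, and $\delta(g_\tau x)\le e^{-1}+o(1)<1/2$.

Fix $\tau,i,j$, and put $Y=\rho^{1/2}e^{-(w_i-w_j)\tau}$. Let $\mathcal E$ be the set of $x=h\Z^d\in\G_P$ with $g_\tau x\in W$ and $|h_{ij}|\ge Y$. For $0\le y\le Y$, the matrix $u_{ij}(y)h$ arises by adding $y$ times row $j$ to row $i$. Since $y\le|h_{ij}|$, it satisfies the first three inequalities of \eqref{G} with $3P$ in place of $P$. This is where the fourth inequality is used. The lattices satisfying those three inequalities form a set $\mathcal B$ of measure $O(\e^{\kappa+1}L^\lambda)$, as in the proof of Proposition \ref{measure}. By the invariance of $\mu$,
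\[
\mu(\mathcal E)=\frac1Y\int_0^Y\mu(u_{ij}(y)\mathcal E)\,dy\le\int_{\mathcal B}\frac1Y\int_0^Y\one_W\big(g_\tau u_{ij}(-y)x'\big)\,dy\,d\mu(x').
\]
The inner integral runs along a $u_{ij}$-segment of length $\rho^{1/2}$. So $\mu(\mathcal E)\ll\rho^{1/2}\e^{\kappa+1}L^\lambda$. Now sum over $\tau,i,j$ and use $\rho^{1/2}L^{\lambda+1}\ll1$.

(c) By (F2), the range $t\le1$ contributes $O(\e\mu(K_\e))$. Again by (F2), the pairs $(x,t)$ for which $x$ or $g_tx$ lies outside $\G_{P_0}$ contribute $O(\e L\,\mu(K_\e\setminus\G_{P_0}))$. By (b), the remaining pairs contribute $O(\e L\cdot\e^{\kappa+1})$.
\end{proof}

\section{Proofs of Theorems \ref{weak} and \ref{strong}}\label{lln}

The estimates of this section are uniform for base points $x$ in a fixed compact set. By (F1), a visit to $K_\e$ gives a visit to $K_{2\e}$ at the nearest time in $\e\Z$. The set $K_{2\e}$ has a Lipschitz majorant of norm $O(1/\e)$ supported in $K_{3\e}$. So Lemma \ref{equi} and \eqref{asym} give, for $t\ge0$,
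\begin{equation}\label{hit}
\PP\big(x_s\in K_\e\text{ for some }s\in[t,t+1]\big)\ll\e^\kappa L^\lambda+\e^{-2}e^{-\sigma t}.
\end{equation}
Take $\e=t^{-2}$ and apply the Borel--Cantelli lemma and \eqref{exact}. We find that, for almost every $A$,
\begin{equation}\label{start}
\xi(g_t\Lambda_A)\gg_At^{-2}\qquad(t\ge1).
\end{equation}

Now let $T$ be large, fix a real number $r$, and put
\[
\ell=\log T,\qquad I_T=[\ell^2,T],\qquad R=\e^{-\kappa}\asymp T\ell^r .
\]
Thus $L\sim\ell/\kappa$. An error $T^{O(1)}e^{-\sigma\ell^2}$ is smaller than any power of $1/T$. An error $T^{O(1)}e^{-\sigma BL}$ is smaller than any prescribed power once the constant $B$ is large. By \eqref{start}, the times in $[1,\ell^2]$ contribute $O_A(\ell^{O(1)})$ to $S_T$ and to $M_T$.

\begin{lem}\label{visits}
Let $B$ be a large constant, and let $\mathcal V=\{t\in I_T:x_t\in K_\e\}$.
\begin{itemize}
\item[(a)] $\PP(\mathcal V\ne\emptyset)\ll\ell^{\lambda-r}$.
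\item[(b)] Outside an event of probability $O(\ell^{\lambda-r-1}\Delta)$, the set $\mathcal V$ is a union of intervals of length $O(\e)$ in the interior of $I_T$. They are more than $BL$ apart, and on each of them $H(x_t)$ first increases and then decreases.
\item[(c)] $\PP(\operatorname{diam}\mathcal V>BL)\ll\ell^{2(\lambda-r)}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{hit}. For (c), apply the second estimate of Lemma \ref{equi} to the majorant above, at $O(T^2/\e^2)$ pairs of times in $\e\Z$.

For (b), put $P=2P_0$, and consider the sets $K_{2\e}\setminus\G_P$ and
\[
\{x'\in\G_P:g_sx'\in\G_P\text{ for some }s\in[1,2BL]\}.
\]
If $C$ is large in terms of $B$, the $\e^C$-neighbourhood of the first lies in $K_{3\e}\setminus\G_{P_0}$. That of the second lies in the corresponding set with $2P$ in place of $P$. By Proposition \ref{measure} and Lemma \ref{return}(b), both neighbourhoods have measure $O(\e^{\kappa+1}L^{\lambda-1}\Delta)$. Apply Lemma \ref{equi} to Lipschitz majorants supported in them. The probability that $x_t$ lies in one of the two sets for some $t\in\e\Z$ within distance $1$ of $I_T$ is then $O(T\e^\kappa L^{\lambda-1}\Delta)$, which is acceptable. The event that $\mathcal V$ contains an endpoint of $I_T$ is negligible by \eqref{hit}.

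Outside these events, each $t\in\mathcal V$ is within $\e/2$ of a time $t'\in\e\Z$ with $x_{t'}\in\G_P$. No two such times $t'$ differ by an amount in $[1,2BL]$. Lemma \ref{return}(a) now gives the assertion.
\end{proof}

\begin{lem}\label{variance}
Let $0\le\varphi\le F$ be supported in $\{\delta\ge1/2\}$ and vanish on $K_{\e/2}$, with $\|\varphi\|\le T^{O(1)}$. For every interval $I\subset I_T$,
\[
\E\Big(\int_I\varphi(x_t)\,dt-|I|\mu(\varphi)\Big)^2\ll TR\,\ell^\lambda\Delta .
\]
\end{lem}

\begin{proof}
Put $D=BL$ with $B$ large, and expand the square. By Lemma \ref{equi}, pairs of times more than $D$ apart contribute $O(1)$. For $0\le t'-t\le D$, apply the first estimate of that lemma to $\varphi\cdot\varphi\circ g_{t'-t}$, whose norm is $T^{O(1)}$. The left-hand side is thus
\[
\ll1+T\int_0^D\mu(\varphi\cdot\varphi\circ g_t)\,dt\le1+T\,\mathcal N(\varphi)^2,
\]
where $\mathcal N(\varphi)=D^{-1/2}\big\|\int_0^{2D}\varphi\circ g_t\,dt\big\|_{L^2(\mu)}$. We have
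\[
\varphi\ll1+\sum_{\e'}\e'^{\,-\kappa-1}\one_{K_{\e'}},
\]
where $\e'$ runs over the numbers $2^j\e$, $j\ge0$, below a small constant. Also
\[
\mathcal N(\one_{K_{\e'}})^2\le4\int_0^{2D}\mu(K_{\e'}\cap g_{-t}K_{\e'})\,dt .
\]
For $\e'\le\sqrt\e$ this is $O(\e'^{\,\kappa+2}\ell^\lambda\Delta)$, by Lemma \ref{return}(c). For larger $\e'$ it is $O(\e'^{\,\kappa+2}\ell^{\lambda+1})$, by (F2). The triangle inequality for $\mathcal N$ gives $\mathcal N(\varphi)^2\ll\e^{-\kappa}\ell^\lambda\Delta$.
\end{proof}

Let $\vartheta_\e$ equal $1$ on $[\e,1/2]$, vanish outside $[\e/2,3/4]$, and be linear on the two remaining intervals. Put $F_\e=F\,\vartheta_\e(\xi)$. Then $F_\e=F+O(1)$ outside $K_\e$, and $\mu(F_\e)\sim c_d\ell^{\lambda+1}$ by \eqref{mean}. Choose
\begin{equation}\label{choice}
R=\e^{-\kappa}=T\ell^{\lambda+2/3}.
\end{equation}
Lemma \ref{variance} and Chebyshev's inequality show that, for fixed $\eta>0$, large $T$ and any interval $I\subset I_T$,
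\begin{equation}\label{cheb}
\PP\Big(\Big|\int_IF_\e(x_t)\,dt-c_d|I|\ell^{\lambda+1}\Big|>\eta T\ell^{\lambda+1}\Big)\ll\ell^{-4/3}\Delta .
\end{equation}

\subsection{Proof of Theorem \ref{strong}}
Take $x=\Z^d$ and $T_k=\exp(k^{4/5})$, so that $T_{k+1}/T_k\to1$. For each $k$ use the parameters \eqref{choice} with $T=T_{k+1}$. The bound in \eqref{cheb} and those in Lemma \ref{visits}(b),(c) are all $O(k^{-16/15+o(1)})$, and so are summable. Thus for almost every $A$ the following hold as $k\to\infty$.
\begin{itemize}
\item[(i)] $\int_{\ell^2}^{T'}F_\e(x_t)\,dt\sim c_dT\ell^{\lambda+1}$ for $T'=T_k$ and $T'=T_{k+1}$. By monotonicity this is then true uniformly for $T'\in[T_k,T_{k+1}]$.
\item[(ii)] For large $k$, the set $\{t\in[1,T]:H_A(t)\ge R\}$ is empty or is a single interval of length $O(\e)$, on which $H_A$ first increases and then decreases.
\end{itemize}
In (ii) we used \eqref{start} for the times before $\ell^2$.

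Let $T'\in[T_k,T_{k+1}]$. Then $S_{T'}$ is the sum of the total increases of $\min(H_A,R)$ and $(H_A-R)^+$ on $[1,T']$. By (ii), the second is $(M_{T'}-R)^+=M_{T'}+O(R)$. As in \eqref{integral}, the first is $\int_1^{T'}(F\one_{H<R})(x_t)\,dt+O(R)$. On $K_\e$ we have $F_\e\ll R/\e$, and the orbit spends time $O(\e)$ there. Therefore
\[
S_{T'}-M_{T'}=\int_{\ell^2}^{T'}F_\e(x_t)\,dt+O(R).
\]
Since $R=o(T\ell^{\lambda+1})$, the theorem follows from (i). \qed

\subsection{Proof of Theorem \ref{weak}}
With the choice \eqref{choice}, Lemma \ref{visits}(a) and \eqref{start} give $\PP(M_T>R)\to0$. So $M_T/(T\ell^{\lambda+1})\to0$ in measure, and Theorem \ref{strong} finishes the proof. \qed

\section{Proof of Theorem \ref{stable}}\label{fluct}

Take $x=\Z^d$, $V=V_T$ and $R=\e^{-\kappa}=T\ell^{\lambda-1/10}$. Fix a large constant $B$ and put $D=BL$. Call $A$ \emph{regular} if the conclusion of Lemma \ref{visits}(b) holds. The irregular matrices have measure $O(\ell^{-4/5})$. For regular $A$, let $\omega_1,\omega_2,\ldots$ be the maxima of $H_A/V$ on the successive intervals of $\mathcal V$.

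Let $f$ be non-decreasing and zero on $[0,R/V]$, with Lipschitz derivative. Put
\[
\psi_f=V^{-1}F\,f'(H/V),\qquad Z_f=\int_{I_T}\psi_f(x_t)\,dt .
\]
Since $|\frac d{dt}H(x_t)|=2F(x_t)$, the $i$th interval contributes $f(\omega_i)$ to $Z_f$. So $Z_f=\sum_if(\omega_i)$ for regular $A$. If $f$ is fixed and $f'$ has compact support in $(0,\infty)$, then \eqref{window} gives
\begin{equation}\label{intensity}
T\mu(\psi_f)\longrightarrow\int_0^\infty f'(y)\frac{dy}y=\int_0^\infty f(y)\frac{dy}{y^2}.
\end{equation}
For such $f$, Lemma \ref{variance} with $r=\lambda$ gives $\E Z_f^2\ll\Delta$.

\begin{lem}\label{poisson}
The points $\omega_i$ converge in distribution, on $(y_0,\infty]$ for every $y_0>0$, to a Poisson process with intensity $y^{-2}dy$.
\end{lem}

\begin{proof}
Let $f$ be as in \eqref{intensity}, and put $\tilde f=1-e^{-f}$. It suffices to prove that
\begin{equation}\label{laplace}
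\E e^{-Z_f}\longrightarrow\exp\Big(-\int_0^\infty\tilde f(y)\,y^{-2}dy\Big).
\end{equation}
Indeed, approximating non-decreasing step functions by such $f$ then gives the joint Laplace transforms of the numbers of points above finitely many levels.

Put $\Phi(t)=\exp(-\int_{\ell^2}^t\psi_f(x_s)\,ds)$ for $t\in I_T$, put $\Phi(t)=1$ for $t<\ell^2$, and let $p(t)=\E\Phi(t)$. Suppose that $A$ is regular and $t\notin\mathcal V$. Then $\Phi(t)$ is the product of the numbers $1-\tilde f(\omega_i)$ over the intervals before $t$. These intervals are more than $D$ apart, so telescoping gives
\[
\Phi(t)=1-\int_{\ell^2}^t\Phi(s-D)\,\psi_{\tilde f}(x_s)\,ds .
\]
The identity fails with probability $O(\ell^{-4/5})$, and $\E Z_{\tilde f}^2\ll\Delta$. By the Cauchy--Schwarz inequality it therefore holds in expectation up to $o(1)$, uniformly in $t$.

We claim that, uniformly for $s\in I_T$,
\begin{equation}\label{decor}
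\E\big[\Phi(s-D)\psi_{\tilde f}(x_s)\big]=p(s-D)\mu(\psi_{\tilde f})+o(1/T).
\end{equation}
Put $s'=s-D/2$. Divide the space of matrices into boxes $J$ whose side in the entry $(i,j)$, $i\le m<j$, is $e^{-(w_i-w_j)s'}$. The boxes that meet the boundary of the unit cube have total measure $O(e^{-c\ell^2})$ for some $c>0$, and may be ignored. On a box we have $x_{s'}=u_{A'}x_J$, where $x_J$ is fixed and $A'$ is uniform in the unit cube. If $B$ is large, $\Phi(s-D)$ is constant on each box up to $o(1)$.

Given $\eta>0$, take a compactly supported Lipschitz function $0\le\varphi\le1$ with $\mu(\varphi)>1-\eta$. Consider a box on which $\varphi(x_{s'})$ does not vanish identically. Its base point $x_J$ lies in a fixed compact set, so by Lemma \ref{equi} the mean of $\psi_{\tilde f}(x_s)$ over the box is $\mu(\psi_{\tilde f})+o(1/T)$. By the same lemma, the other boxes have total measure at most $\eta+o(1)$, and they contribute at most
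\[
\E\big[(1-\varphi(x_{s'}))\psi_{\tilde f}(x_s)\big]\le\eta\,\mu(\psi_{\tilde f})+o(1/T).
\]
As $\mu(\psi_{\tilde f})\ll1/T$ and $\eta$ is arbitrary, \eqref{decor} follows.

We conclude that $p(t)=1-\mu(\psi_{\tilde f})\int_{\ell^2}^tp(s)\,ds+o(1)$ uniformly on $I_T$. Gr\"onwall's inequality and \eqref{intensity} give \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
For regular $A$ we have $M_T/V=\max_i\omega_i+o(1)$, the maximum of no points being $0$. So the first assertion follows from Lemma \ref{poisson}.

For the second, fix $\eta\in(0,1/2)$. Define $f_2$ by $f_2(0)=0$ and $f_2'(y)=\min(1,(y/\eta-1)^+)$. For large $T$ we can write
\[
F=F_\e+V\psi_{f_1}+V\psi_{f_2}+O(1),
\]
where $0\le f_1'\le1$ and $f_1'$ is supported in $[R/V,2\eta]$. The function $f_1$ depends on $T$, and $\|\psi_{f_1}\|\le T^{O(1)}$. We have $T=o(V)$, and $H_A(T)\le R=o(V)$ for regular $A$. By \eqref{integral}, \eqref{start} and Lemma \ref{variance},
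\begin{equation}\label{split}
S_T/V=T\mu(F_\e)/V+Z_{f_1}+Z_{f_2}+o(1)\qquad\text{in probability.}
\end{equation}

Put $m_1=|I_T|\mu(\psi_{f_1})$. Summing \eqref{window} over dyadic ranges gives $m_1\ll\log\ell$. Since $(f_1^2)'(y)\le2y\one_{[R/V,2\eta]}(y)$, it also gives $\E Z_{f_1^2}\ll\eta+o(1)$. Lemma \ref{variance} gives $\E Z_{f_1}^2\ll\Delta$. For regular $A$,
\[
Z_{f_1}^2=Z_{f_1^2}+\iint_{t,t'\in I_T,\ |t-t'|>D}\psi_{f_1}(x_t)\psi_{f_1}(x_{t'})\,dt\,dt'.
\]
Both terms on the right are non-negative for all $A$. By Lemma \ref{equi}, the second has expectation at most $m_1^2+o(1)$. By the Cauchy--Schwarz inequality, $\E[Z_{f_1}\one_{\rm regular}]=m_1+O(\ell^{-1/3})$. Hence
\[
\E\big[(Z_{f_1}-m_1)^2\one_{\rm regular}\big]\ll\eta+o(1).
\]

Define $U_T=T\int_{H\le V}F\,d\mu-V$. Then $U_T\sim c_dT\ell^{\lambda+1}$ by \eqref{mean}. By \eqref{window},
\[
\frac{U_T}V-\frac{T\mu(F_\e)}V-m_1\longrightarrow\int_0^1f_2'(y)\frac{dy}y-1=\int_0^1f_2(y)\frac{dy}{y^2}+O(\eta).
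\]
Thus, by \eqref{split}, $(S_T-U_T)/V$ differs from
\[
\sum_if_2(\omega_i)-\int_0^1f_2(y)\frac{dy}{y^2}
\]
by a quantity that tends to $0$ in probability when first $T\to\infty$ and then $\eta\to0$. By Lemma \ref{poisson}, the characteristic function of the last expression tends to
\[
\exp\int_0^\infty\big(e^{i\theta f_2(y)}-1-i\theta f_2(y)\one_{y\le1}\big)\frac{dy}{y^2}.
\]
As $\eta\to0$ we have $f_2(y)\to y$, with $0\le f_2(y)\le y$. Dominated convergence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{linear}}\label{dim}

The weights are now equal. Put $\chi=1/m+1/n$, so that $g_tu_A=u_{e^{\chi t}A}\,g_t$ and $mn\chi=d$. Call $t\ge0$ a \emph{level} if $e^{\chi t}$ is an integer. A \emph{cube of level $t$} is one of the $e^{dt}$ closed cubes of side $e^{-\chi t}$ into which $[0,1]^{mn}$ divides.

The \emph{base point} of such a cube $J$, with lower corner $A_J$, is $x_J=g_t\Lambda_{A_J}$. If $A$ is uniform in $J$, then $g_{t+s}\Lambda_A=g_su_{A'}x_J$ with $A'$ uniform in the unit cube. So Section \ref{lln} applies inside every cube whose base point lies in a fixed compact set. Also,
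\begin{equation}\label{close}
|\xi(g_s\Lambda_A)-\xi(g_s\Lambda_{\tilde A})|\ll e^{-\chi(t-s)}\qquad(A,\tilde A\in J,\ s\le t).
\end{equation}
Write $\e(T)$ for the value of $\e$ given by \eqref{choice}. Fix $\eta\in(0,1/2)$. In this section $o(1)$ refers to $\alpha\to\infty$.

\subsection{The lower bound}
Choose levels $T_1<T_2$ with
\[
c_d\log^{\lambda+1}T_1\sim(1-\eta)\alpha,\qquad c_d\log^{\lambda+1}T_2\sim(1+\eta)\alpha,
\]
and put $\tau=\log^2T_2$. We show that, for large $\alpha$,
\begin{equation}\label{lower}
\dimH E(\alpha)\ge mn-\frac{\log2}{\chi T_1}.
\end{equation}

Fix a compactly supported Lipschitz function $0\le\varphi\le1$ with $\mu(\varphi)>0.95$. Let $\C$ be a compact set containing $\Z^d$ and all $u_{-A}x$ with $A\in[0,1]^{mn}$ and $x\in\operatorname{supp}\varphi$. Call a cube $J$ of level $t\ge T_1$ \emph{good} if $x_J\in\C$ and at least $3/4$ of the $A\in J$ satisfy
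\begin{equation}\label{safe}
\xi(g_s\Lambda_A)>\tau^{-2}\qquad\text{for }|s-t|\le\tau .
\end{equation}

Let $J$ be any cube of level $t$ with $x_J\in\C$, and let $i\in\{1,2\}$. Then at least $9/10$ of its subcubes of level $t+T_i$ are good. Indeed, by Lemma \ref{equi}, a proportion at least $0.95-o(1)$ of them have base point in $\C$. By \eqref{hit}, the proportion of $A\in J$ that violate \eqref{safe} around the time $t+T_i$ is $O(\tau^{1-2\kappa}\log^\lambda\tau)=o(1)$, and Markov's inequality applies. In particular the unit cube has a good subcube $J_0$, of level $t_0=T_1$.

Now let $J$ be good. By Lemma \ref{visits}(a) and \eqref{cheb}, at least $2/3$ of the $A\in J$ satisfy \eqref{safe}, avoid $K_{\e(T_i)}$ during $[t+\tau,t+T_i-\tau]$, and have
\[
\int_{t-\tau}^{t+T_i-\tau}F(g_s\Lambda_A)\,ds=(1+o(1))c_dT_i\log^{\lambda+1}T_i .
\]
Here the times in \eqref{safe} contribute only $\tau^{O(1)}=o(T_1)$. The \emph{children of type $i$} of $J$ are the good subcubes of level $t+T_i$ that contain such an $A$. They make up more than half of all the subcubes of that level.

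The number $e^{-\chi\tau}$ is smaller than any power of $1/T_2$. So by \eqref{close}, every point of a child has $\xi\ge\e(T_2)/2$ throughout $[t-\tau,t+T_i-\tau]$. Its integral of $F$ over that interval is at most $\alpha T_1$ if $i=1$, and at least $\alpha T_2$ if $i=2$.

We build a tree of good cubes starting from $J_0$. For a cube $J$ of level $t$ in the tree, and $A\in J$, put
\[
\Sigma(A,t)=\int_{t_0-\tau}^{t-\tau}F(g_s\Lambda_A)\,ds-\alpha(t-t_0).
\]
Take the children of type $1$ if $\Sigma(A_J,t)\ge0$, and those of type $2$ otherwise. Let $\mathcal K$ be the limit set of the tree.

The function $F$ is a Lipschitz function of $\xi$ on $\{\xi\ge\e(T_2)/2\}$. By \eqref{close}, the variation of $\Sigma(\cdot,t)$ over $J$ is therefore at most a constant $C_\alpha$ independent of $J$. Follow a point $A\in\mathcal K$ down the tree. At each step $\Sigma(A,t)$ changes by a bounded amount. It does not increase when it exceeds $C_\alpha$, and it does not decrease when it is below $-C_\alpha$. So it stays bounded. Since $H_A$ is bounded on $[t_0,\infty)$, \eqref{integral} shows that $A\in E(\alpha)$, unless $A$ belongs to the set in \eqref{exact}.

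Spread unit mass over $\mathcal K$ by dividing the mass of each cube equally among its children. A cube of level $t$ has at most $t/T_1$ ancestors, so its mass is $O(2^{t/T_1}e^{-dt})$. The ratio of the sides of a cube and its child is at most $e^{\chi T_2}$. The mass distribution principle gives $\dimH\mathcal K\ge mn-\log2/(\chi T_1)$. For large $\alpha$ this exceeds $mn-1$, so the set in \eqref{exact} may be removed. This proves \eqref{lower}.

\subsection{The upper bound}
We use the following covering theorem, stated in our normalisation of time.

\begin{lem}[{\cite[Theorem 1.5]{KKLM}}]\label{kklm}
For every sufficiently large $t_1$ there is a compact set $\mathcal Q\subset X$ with the following property. For $N\ge1$ and $\theta\in(0,1)$, consider the $A\in[0,1]^{mn}$ such that at least $\theta N$ of the points $g_{jt_1}\Lambda_A$, $1\le j\le N$, lie outside $\mathcal Q$. These matrices can be covered by $O(t_1^{3N}e^{(d-\theta)t_1N})$ balls of radius $e^{-\chi t_1N}$.
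\end{lem}

Take $\theta=\eta/12$, and fix a level $t_1$ so large that the lemma applies and $3\log t_1\le\theta t_1/2$. Let $\mathcal Z$ be the set of $A$ that satisfy the condition of the lemma for infinitely many $N$. Then
\[
\dimH\mathcal Z\le mn-\frac{\theta}{2\chi},
\]
a bound independent of $\alpha$.

Choose a multiple $T=kt_1$ with $c_d\log^{\lambda+1}T\sim(1+\eta)\alpha$. Put $\tau=\log^2T$ and $\e=\e(T)$. Say that the block $[t,t+T]$ is \emph{deficient} for $A$ if
\[
\int_{t+\tau}^{t+T-\tau}F_\e(g_s\Lambda_A)\,ds<(1+\eta/2)\alpha T .
\]
Call a cube of level $t+T$, where $t$ is a multiple of $t_1$, \emph{marked} if it contains an $A$ for which $g_t\Lambda_A\in\mathcal Q$ and $[t,t+T]$ is deficient.

Suppose that a cube of level $t$ has a marked subcube of level $t+T$. Then its base point lies in a compact set depending only on $\mathcal Q$. By \eqref{close}, the integral above is less than $(1+3\eta/4)\alpha T$ at every point of a marked subcube. So by \eqref{cheb} the proportion of marked subcubes is at most some $p=o(1)$, uniformly in the cube. Let $\alpha$ be so large that $p^{\eta/6}\le1/4$.

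Let $A\in E(\alpha)\setminus\mathcal Z$ and let $N$ be large. By averaging, there is $l\in\{0,\ldots,k-1\}$ such that $g_t\Lambda_A\notin\mathcal Q$ for at most $\eta N/6$ of the times $t=lt_1+jT$, $0\le j<N$. By \eqref{integral}, the time average of $F$ along the orbit of $A$ has upper limit at most $\alpha$. As $F_\e\le F$, at least $\eta N/3$ of the $N$ blocks starting at these times are deficient. Hence $A$ lies in a nested sequence of cubes of levels $lt_1+jT$, $1\le j\le N$, of which at least $\eta N/6$ are marked.

For given $l$ and $N$, the number of cubes of level $t=lt_1+NT$ that end such a sequence is at most
\[
2^Np^{\eta N/6}e^{dt}\le2^{-N}e^{dt}.
\]
Summing over $l$ and over large $N$ gives $\dimH(E(\alpha)\setminus\mathcal Z)\le mn-\log2/(\chi T)$. For large $\alpha$ the bound for $\mathcal Z$ is smaller than this. Together with \eqref{lower}, we obtain
\[
\frac{\log2}{\chi T}\le mn-\dimH E(\alpha)\le\frac{\log2}{\chi T_1}.
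\]
Here $\log T\sim((1+\eta)\alpha/c_d)^{1/(\lambda+1)}$ and $\log T_1\sim((1-\eta)\alpha/c_d)^{1/(\lambda+1)}$. Since $\eta$ is arbitrary, Theorem \ref{linear} follows. \qed

\end{document}
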